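\documentclass[a4paper,11pt,oneside,reqno]{amsart}
\usepackage[hmargin=2.5cm,vmargin=2.2cm]{geometry}
\usepackage{amssymb,mathtools,hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\eps}{\varepsilon}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\N}{\mathbb N}
\newcommand{\R}{\mathbb R}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\cI}{\mathcal I}
\newcommand{\cN}{\mathcal N}
\newcommand{\fm}{\mathfrak m}
\newcommand{\one}{\mathbf 1}

\begin{document}

\title[The first particle and the boundary phase diagram]{Weakly asymmetric facilitated exclusion:\\ the first particle and the boundary phase diagram}
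\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the weakly asymmetric facilitated exclusion process whose first particle has arbitrary jump rates. Equivalently, we consider ASEP on a half-line with arbitrary injection and ejection rates. Starting from the step initial condition, we determine the fluctuations of the particle positions for every choice of these rates. In the maximal current phase and in the critical window, the height function converges to the KPZ equation on a half-line, uniformly up to and including the boundary, and this remains true for measure-valued initial data. In particular, the first particle of the usual facilitated process is described by the logarithm of the boundary derivative of the stochastic heat equation with Dirichlet boundary condition. For all other rates the limit is a Brownian motion or, for very weak injection, a Poisson process. The proofs use neither Liggett's condition nor exact moment formulas.
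\end{abstract}

\maketitle

\section{Introduction}

\subsection{Facilitated exclusion process}
In the facilitated asymmetric exclusion process (FASEP), a particle moves to an empty neighbouring site only if it is pushed by a particle on its other side. When the process starts from a step, the gaps between consecutive particles evolve as an asymmetric simple exclusion process (ASEP) on a half-line \cite{BBCS,BBS}. The motion of the first particle becomes a reservoir, with injection rate $\alpha$ and ejection rate $\gamma$. For fixed asymmetry, the first particle has GSE, GOE or Gaussian fluctuations according to whether the effective density $\rho$ of the reservoir is above, at, or below $1/2$ \cite{BBCS,He}.

This paper concerns the weakly asymmetric regime, in which the bulk rates are $p=\frac12e^{\eps}$ and $q=\frac12e^{-\eps}$, time is of order $\eps^{-4}$ and space is of order $\eps^{-2}$.

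\subsection{KPZ equation on the positive half-line}
Since the work of G\"artner \cite{Gartner} and Bertini and Giacomin \cite{BG}, this regime has been studied through the exponential of the height function. On the half-line the expected limit is the stochastic heat equation (SHE)
\begin{equation}\label{eq:SHE}
\partial_t\cZ=\tfrac12\partial_{xx}\cZ+\cZ\xi,\qquad \partial_x\cZ_t(0)=A\cZ_t(0),
\end{equation}
where $\xi$ is a space-time white noise and $A=+\infty$ stands for the Dirichlet condition $\cZ_t(0)=0$. The logarithm of $\cZ$ is the solution of the KPZ equation.

Corwin and Shen \cite{CS} and Parekh \cite{Par19} obtained \eqref{eq:SHE} with finite $A$ under Liggett's condition $\alpha/p+\gamma/q=1$, for $\rho=\frac12+O(\eps)$. Yang \cite{Yang} removed Liggett's condition for rates $\alpha,\gamma=\frac14+O(\eps)$ and H\"older continuous initial data. Barraquand, Blondel and Simon \cite{BBS} treated the FASEP itself, that is $(\alpha,\gamma)=(p,0)$. They obtained the Dirichlet SHE, with initial condition $-2\delta_0'$ when the FASEP starts from a step. Since this limit vanishes at the boundary, their theorem does not determine the fluctuations of the first particle, nor of any particle with label $o(\eps^{-2})$.

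\subsection{Main results}
We allow $\alpha>0$ and $\gamma\ge0$ to depend on $\eps$ in any way. They may tend to zero or to infinity. From the step initial condition, the limit is as follows.
\begin{center}\smallskip
\begin{tabular}{l|l|l}
Regime & Limit & Statement\\ \hline
$(2\rho-1)/\eps\to+\infty$ & KPZ equation, $A=+\infty$ & Theorem \ref{thm:kpz}, Corollary \ref{cor:empty}\\
$(2\rho-1)/\eps\to A+\frac12\in\R$ & KPZ equation, parameter $A$ & Theorem \ref{thm:kpz}, Corollary \ref{cor:empty}\\
$(2\rho-1)/\eps\to-\infty$, $\rho/\eps^3\to\infty$ & Brownian motion & Theorem \ref{thm:low} (i)\\
$\rho/\eps^3\to\lambda<\infty$ & Poisson process & Theorem \ref{thm:low} (ii)
\end{tabular}\smallskip
\end{center}
Every sequence of rates has a subsequence in one of these regimes. In the first two, the height function itself converges, uniformly up to the boundary, and the initial condition may be any measure with at most exponential growth. For the FASEP, the position of the first particle satisfies
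\begin{equation}\label{eq:first}
X_1(\eps^{-4}t)=\frac{t}{4\eps^3}+\frac{3}{2\eps}\log\frac1\eps+\frac1{2\eps}\Big(\frac t{24}-\log\partial_x\cZ_t(0)+o(1)\Big)
\end{equation}
in law as a process in $t>0$, where $\cZ$ is the limit found in \cite{BBS}.

\subsection{Comparison with previous literature}
The main theorem of \cite{BBS} is the case $(\alpha,\gamma)=(p,0)$ of Corollary \ref{cor:empty}, after multiplication by a weight that vanishes at the boundary. Its proof relies on moment formulas obtained by Markov duality in \cite{BC}. We use instead an elementary inequality for the heat kernel, \eqref{eq:key} below, which supplies the discrete convolution estimate that was not available in \cite{BBS}. At positive times, Theorem \ref{thm:kpz} also covers the half-line results of \cite{CS,Par19}, and those of \cite{Yang} for constant rates. We do not treat intervals, nor the configuration-dependent rates allowed in \cite{Yang}.

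The boundary derivative of the Dirichlet SHE was constructed by Parekh \cite{Par22}, who obtained it as a limit of directed polymers with function-valued initial data. The idea of dividing by a weight that vanishes at the boundary appears there. Measure-valued initial data on the whole line were studied in \cite{CD}. Our proof of positivity adapts the argument of Mueller \cite{Mueller}.

Theorem \ref{thm:low} (i) is a weakly asymmetric counterpart of the one-point Gaussian limit of He \cite{He}, which is proved for fixed rates with $\gamma<\alpha$ by means of Pfaffian formulas. We use the classical coupling with a stationary process and the Kipnis--Varadhan inequality, in a way similar to \cite{GJ}. Fluctuations far from the first particle at fixed asymmetry are not addressed here.

\subsection{Outline of the paper}
Section \ref{s:models} defines the models and Section \ref{s:results} states the results. Section \ref{s:tech} contains estimates on the heat kernel and on stochastic integrals. The limiting equation is solved in Section \ref{s:she}. Theorems \ref{thm:kpz} and \ref{thm:low} are proved in Sections \ref{s:kpz} and \ref{s:low}. Appendix \ref{app} contains the computations behind the Hopf-Cole transform.

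\section{Microscopic models and mapping}\label{s:models}

We write $\N=\{0,1,\dots\}$, $\N^*=\N\setminus\{0\}$, and $\|\cdot\|_n$ for the $L^n(\P)$ norm. The symbols $O_\P$ and $o_\P$ refer to bounds in probability. Throughout, $\eps$ is small and $c,C$ are positive constants that do not depend on $\eps$.

The \emph{half-line ASEP} $(\sigma_t)$ has state space $\{0,1\}^{\N^*}$. Particles jump to the right at rate $p$ and to the left at rate $q$, subject to exclusion. Site $1$ is filled at rate $\alpha$ and emptied at rate $\gamma$. We construct the process from independent Poisson clocks, two for each bond and two for the reservoir. Let $J_t$ be the net number of particles that have entered by time $t$. The \emph{height function} is
\[
h_t(k)=-2J_t+\sum_{i=1}^k(2\sigma_t(i)-1),\qquad k\in\N.
\]
The \emph{effective density} $\rho$ is the smallest solution in $(0,1]$ of
\begin{equation}\label{eq:rho}
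\alpha(1-\rho)-\gamma\rho=(p-q)\rho(1-\rho).
\end{equation}

Now place particles on $\mathbb Z$ at positions $X_1>X_2>\cdots$ given by
\begin{equation}\label{eq:map}
h_t(k)=-2X_{k+1}(t)-3k-2 .
\end{equation}
Then $\sigma_t(i)=X_i(t)-X_{i+1}(t)-1$. Each particle other than the first jumps to an empty site on its right at rate $p$ if its left neighbouring site is occupied, and symmetrically to the left at rate $q$. The first particle jumps to the right at rate $\alpha$ if the site behind it is occupied, and to the left at rate $\gamma$ if that site is empty. For $(\alpha,\gamma)=(p,0)$ this is the FASEP, and \eqref{eq:map} is the mapping of \cite{BBS}. The empty configuration $\sigma_0\equiv0$ corresponds to the step $X_i(0)=-i$.

\section{Main results and strategy of the proof}\label{s:results}

\subsection{Hopf-Cole transform}
Let
\[
Z_t(k)=e^{\eps h_t(k)+\nu t},\qquad \nu=\cosh\eps-1 .
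\]
Liggett's condition is not needed for $Z$ to satisfy a closed linear equation. It suffices to give the boundary site its own mass. Define
\[
a=\alpha e^{-\eps}+\gamma e^{\eps},\qquad b=\frac{\alpha+\gamma-\nu}{a}-1,\qquad A_\eps=\eps^{-2}b,
\]
and set $m_0=1/(2a)$ and $m_k=1$ for $k\ge1$. With $\Delta$ the discrete Laplacian, let
\[
Hf(k)=\tfrac12\Delta f(k)\quad(k\ge1),\qquad Hf(0)=\frac{f(1)-(1+b)f(0)}{2m_0}.
\]
The operator $H$ is self-adjoint on $\ell^2(m)$. Its action on $k\mapsto z^k$ is
\begin{equation}\label{eq:Hz}
Hz^{\cdot}(k)=\omega(z)z^k-\frac{D(z)}{2m_0}\one_{k=0},\qquad \omega(z)=\frac{z+z^{-1}-2}2,\quad D(z)=b+1-z+2m_0\omega(z).
\end{equation}
The next two lemmas are proved in Appendix \ref{app}.

\begin{lemma}\label{lem:HC}
The processes $M_t(k)=Z_t(k)-Z_0(k)-\int_0^tHZ_s(k)\,ds$, $k\in\N$, are martingales without common jumps. A jump multiplies $Z(k)$ by $e^{\pm2\eps}$, and the clocks that act on $Z(k)$ have total rate at most $C/m_k$.
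\end{lemma}

\begin{lemma}\label{lem:param}
Let $\theta^{-1}=\rho e^{-\eps}+(1-\rho)e^{\eps}$. Then $D(\theta)=0$, $b\le e^\eps-1$ and $m_0\le C/(\rho\eps)$. For $A\in[-\infty,+\infty]$, we have $A_\eps\to A$ if and only if $(2\rho-1)/\eps\to A+\frac12$.
\end{lemma}

\subsection{The limiting equation}
Fix $A\in(-\infty,+\infty]$ and let $p_t$ be the Gaussian density of variance $t$. The heat kernel associated with \eqref{eq:SHE} is
\begin{equation}\label{eq:PA}
P_t(x,y)=p_t(x-y)-p_t(x+y)-2\int_0^\infty e^{-Aw}p_t'(x+y+w)\,dw ,
\end{equation}
where the integral is zero if $A=+\infty$. With $A^+=\max(A,0)$, set
\[
\phi(x)=\frac{1+A^+x}{1+A^+},\qquad K_t(x,y)=\frac{P_t(x,y)}{\phi(x)\phi(y)} .
\]
If $A=+\infty$, then $\phi(x)=x$ and $K_t$ is extended to $\R_+^2$ by continuity. Let $\mu$ be a nonnegative measure on $\R_+=[0,\infty)$ such that $|\mu|_\kappa:=\int e^{-\kappa y}\mu(dy)<\infty$ for some $\kappa\ge0$. Put
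\[
u_t(x)=\int K_t(x,y)\,\mu(dy),\qquad \Psi_t(x)=\frac{e^{\kappa x}}{\sqrt t\,\phi(x+\sqrt t)^2}.
\]

\begin{definition}\label{def:sol}
An adapted field $U$ is a \emph{solution with initial condition $\mu$} if, for all $t>0$ and $x\ge0$,
\begin{equation}\label{eq:mild}
U_t(x)=u_t(x)+\int_0^t\!\!\int_{\R_+}K_{t-s}(x,y)\phi(y)^2U_s(y)\,\xi(ds,dy),
\end{equation}
and if $\|U_t(x)\|_2^2\le C_T\,u_t(x)\Psi_t(x)$ for $t\le T$, for every $T$.
\end{definition}

Multiplying \eqref{eq:mild} by $\phi(x)$ shows that $\cZ=\phi U$ is a mild solution of \eqref{eq:SHE} with initial condition $\mu/\phi$. When $A=+\infty$, an atom $\delta_0$ in $\mu$ corresponds to the initial condition $-\delta_0'$, and $U_t(0)=\partial_x\cZ_t(0)$. The solution constructed in \cite{BBS} is $2xU_t(x)$ with $\mu=\delta_0$.

\begin{proposition}\label{prop:exist}
There is a unique solution $U$. It has a version that is continuous on $(0,\infty)\times\R_+$.
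\end{proposition}

\begin{proposition}\label{prop:pos}
If $\mu\ne0$, then almost surely $U_t(x)>0$ for all $t>0$ and $x\ge0$.
\end{proposition}

\subsection{Main theorems}
Given constants $c_\eps>0$, define for $x\in\eps^2\N$
\[
\cZ^\eps_t(x)=c_\eps Z_{\eps^{-4}t}(\eps^{-2}x),\qquad \phi_\eps(x)=\frac{1+A_\eps^+x}{1+A_\eps^+},\qquad U^\eps_t(x)=\frac{\cZ^\eps_t(x)}{\phi_\eps(x)} .
\]
Functions on $\eps^2\N$ are extended to $\R_+$ by linear interpolation. We also introduce the measures
\[
\fm_\eps=\eps^2\sum_{k\ge0}m_k\delta_{\eps^2k},\qquad \mu_\eps=\phi_\eps\,\cZ_0^\eps\,\fm_\eps .
\]
The symbol $\Rightarrow$ denotes convergence in law in $D((0,\infty),C(\R_+))$. Our limits are continuous, so the convergence is locally uniform on $(0,\infty)\times[0,\infty)$.

\begin{theorem}\label{thm:kpz}
Assume that $A_\eps\to A\in(-\infty,+\infty]$. Assume that the initial configurations are deterministic, that $\mu_\eps\to\mu$ vaguely on $[0,\infty)$, and that $\sup_\eps|\mu_\eps|_\kappa<\infty$ for some $\kappa\ge0$. Then $U^\eps\Rightarrow U$, the solution with initial condition $\mu$. If $\mu\neq0$, then also $\log U^\eps\Rightarrow\log U$.
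\end{theorem}

\begin{remark}
By conditioning and Skorokhod's representation theorem, the result extends to random initial configurations such that $\mu_\eps$ converges in law and $|\mu_\eps|_\kappa$ is tight. This includes the near-equilibrium data of \cite{CS,Par19,BBS}. No moment or H\"older assumption is required.
\end{remark}

\begin{corollary}\label{cor:empty}
Assume that $A_\eps\to A\in(-\infty,+\infty]$ and $\sigma_0\equiv0$. Let $U$ be the solution with $\mu=\delta_0$. Then
\[
\eps h_{\eps^{-4}t}(\eps^{-2}x)+\frac t{2\eps^2}+\frac t{24}+\log\frac{(\alpha+\gamma)(1+A_\eps^+)^2}{2\alpha\eps\,(1+A_\eps^+x)}\ \Rightarrow\ \log U_t(x).
\]
In particular, for the FASEP started from the step, with $k=\eps^{-2}x$ and $A=+\infty$,
\[
\frac t{2\eps^2}+\frac t{24}-\eps\big(2X_{k+1}(\eps^{-4}t)+3k\big)-\log\big(2\eps^3(1+\eps k)\big)\ \Rightarrow\ \log U_t(x).
\]
\end{corollary}

The case $k=0$ of the last statement is \eqref{eq:first}. The remaining rates are covered by our second theorem, for which we set
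\[
r=1-2\rho,\qquad \chi=\rho(1-\rho),\qquad \bar\jmath=(p-q)\chi,\qquad \Sigma^2=\eps^{-4}\,\bar\jmath\,r .
\]

\begin{theorem}\label{thm:low}
Assume that $A_\eps\to-\infty$ and $\sigma_0\equiv0$, and let $k=\lfloor\eps^{-2}x\rfloor$. The following limits hold in the sense of finite-dimensional distributions in $(t,x)\in(0,\infty)\times\R_+$.
\begin{enumerate}
\item[(i)] If $\rho/\eps^3\to\infty$, then $\Sigma\to\infty$ and
\[
\frac{1}{2\Sigma}\Big(h_{\eps^{-4}t}(k)+rk+2\bar\jmath\,\eps^{-4}t+\frac1\eps\log\frac1r\Big)\longrightarrow B_t ,
\]
where $B$ is a standard Brownian motion.
\item[(ii)] If $\rho/\eps^3\to\lambda\in[0,\infty)$, then $-\frac12(h_{\eps^{-4}t}(k)+k)\to\Pi_t$, where $\Pi$ is a Poisson process of rate $\lambda$.
\end{enumerate}
In both cases the limit does not depend on $x$.
\end{theorem}

\subsection{Strategy of the proof}
\begin{enumerate}
\item The resolvent of $H$ is explicit. It gives heat kernel bounds that are uniform in the rates and have the correct order at the boundary. These bounds yield $\|U^\eps_t(x)\|_n^2\le C\,\E[U^\eps_t(x)]\,\Psi_t(x)$ down to the microscopic time scale.
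\item The quadratic variation of the limit is identified by applying It\^o's formula to $Z^2$. This replaces the heat kernel cancellation used in \cite{BG,CS,Par19,BBS}. We then pass to the limit in Duhamel's formula, which identifies the boundary condition and the initial condition together.
\item When $A_\eps\to-\infty$, we first treat the stationary process. We then show that a ratio of weighted sums of the Hopf-Cole transforms of the two processes is almost a submartingale. This controls the second class particles between them.
\end{enumerate}

\section{Intermediate technical results}\label{s:tech}

In this section $A_\eps\ge-A_*$ for some $A_*>0$. By Lemma \ref{lem:param}, $m_0\le C/\eps$ and $|b|\le C\eps$. We fix $T>0$ and $\kappa\ge0$, and constants may depend on $A_*,T,\kappa$. Let $g_t(k,\ell)=e^{tH}(k,\ell)/m_\ell$, which is symmetric and nonnegative. For $x,y\in\eps^2\N$ set
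\[
K^\eps_t(x,y)=\frac{\eps^{-2}g_{\eps^{-4}t}(\eps^{-2}x,\eps^{-2}y)}{\phi_\eps(x)\phi_\eps(y)},\qquad u^\eps_t(x)=\int K_t^\eps(x,y)\,\mu_\eps(dy).
\]
We write $\bar t=t\vee\eps^4$ and $\Psi^\eps_t(x)=e^{\kappa x}\,\bar t^{-1/2}\phi_\eps(x+\sqrt{\bar t})^{-2}$.

\subsection{Heat kernel bounds}

\begin{lemma}\label{lem:kernel}
\begin{enumerate}
\item[(i)] For $j\in\{0,1\}$, $t\in[\eps^4,T]$ and $x,y\in\eps^2\N$,
\begin{equation}\label{eq:hk}
|\partial_t^jK^\eps_t(x,y)|\le\frac{C\,t^{-j-1/2}}{\phi_\eps(x+\sqrt t)\,\phi_\eps(y+\sqrt t)}\,e^{-c|x-y|/\sqrt t-\kappa|x-y|}.
\end{equation}
If $x\ge\eps^2$ and $t\le\eps^4$, then $K^\eps_t(x,y)\le eK^\eps_{\eps^4}(x,y)$.
\item[(ii)] Fix $x_*>0$. For $\eps^4\le\tau\le s,s'\le T$ and $x,x'\le x_*$,
\begin{equation}\label{eq:lip}
|K^\eps_s(x,y)-K^\eps_{s'}(x',y)|\le C\tau^{-5/2}\big(|s-s'|+|x-x'|\big)e^{-\kappa y}.
\end{equation}
\item[(iii)] If $A_\eps\to A$, then $K^\eps\to K$ locally uniformly on $(0,\infty)\times\R_+^2$.
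\end{enumerate}
\end{lemma}

\begin{proof}
We work in microscopic variables. Let $\varphi(k)=1+b^+k$ and $\beta_s(k)=\varphi(k)/\varphi(k+s)$.

\emph{The resolvent.} For $\lambda\neq0$ with $|\arg\lambda|\le3\pi/4$, let $z$ be the root of $\omega(z)=\lambda$ with $|z|<1$, and let $\eta=|\lambda|^{1/2}\wedge1$. We have $1-z\sim\sqrt{2\lambda}$ as $\lambda\to0$ and $z\to0$ as $\lambda\to\infty$. By compactness,
\[
|z|\le e^{-c\eta},\qquad c\eta\le|1-z|\le C\eta,\qquad |z^{-1}-z|\ge c\eta .
\]
If $\operatorname{Im}\lambda\ge0$, then $\operatorname{Im}z\le0$, so the three numbers $b^+$, $1-z$ and $2m_0\lambda$ have arguments in $[0,3\pi/4]$. The modulus of their sum is therefore at least $c(b^++\eta)$. The case $\operatorname{Im}\lambda\le0$ is conjugate. Since $b\ge-A_*\eps^2$, there is $\lambda_0$ such that
\[
|D(z)|\ge c(b^++\eta)\qquad\text{for }|\lambda|\ge\lambda_0\eps^4 .
\]
For these $\lambda$, one checks with \eqref{eq:Hz} that $\lambda-H$ is invertible and that the kernel of its inverse with respect to $m$ is
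\begin{equation}\label{eq:res}
G_\lambda(k,\ell)=\frac{2(z^{|k-\ell|}-z^{k+\ell})}{z^{-1}-z}+\frac{2z^{k+\ell}}{D(z)} .
\end{equation}
As $|1-z^{2(k\wedge\ell)}|\le C(1\wedge\eta k)$, we obtain
\begin{equation}\label{eq:resbound}
|G_\lambda(k,\ell)|\le\frac C\eta\Big(1\wedge\eta k+\frac{\eta}{\eta+b^+}\Big)e^{-c\eta|k-\ell|}\le\frac C\eta\,\beta_{1/\eta}(k)\,e^{-c\eta|k-\ell|}.
\end{equation}

(i) For $1\le t\le\eps^{-4}T$, write $\partial_t^jg_t=\frac1{2\pi i}\int_\Gamma\lambda^je^{\lambda t}G_\lambda\,d\lambda$. Here $\Gamma$ is the boundary of the region $\{|\arg\lambda|\le3\pi/4,\ |\lambda|\ge\lambda_1/t\}$, and $\lambda_1\ge1\vee\lambda_0T$ is a large constant. On $\Gamma$ we have $\eta\ge t^{-1/2}$, hence $\beta_{1/\eta}\le\eta\sqrt t\,\beta_{\sqrt t}$. We also have $\eta\ge\eps^2\sqrt{\lambda_1/T}$. Choosing $\lambda_1$ large in terms of $\kappa$ gives
\begin{equation}\label{eq:onefactor}
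|\partial_t^jg_t(k,\ell)|\le Ct^{-j-1/2}\beta_{\sqrt t}(k)\,e^{-c|k-\ell|/\sqrt t-\kappa\eps^2|k-\ell|}.
\end{equation}
To get \eqref{eq:hk} we must insert a factor $\beta_{\sqrt t}(\ell)$. If $t\le\eps^{-2}$, this factor is bounded below because $b\le C\eps$. If $t>\eps^{-2}$, then $m_0\le C\sqrt t$. We then apply \eqref{eq:onefactor} to both factors in
\[
\partial_t^jg_t(k,\ell)=\sum_i(\partial^jg)_{t/2}(k,i)\,g_{t/2}(\ell,i)\,m_i ,
\]
and \eqref{eq:hk} follows with a smaller $c$. Finally, for $k\ge1$ and $t\le1$,
\[
g_1(k,\ell)\ge e^{(1-t)H}(k,k)\,g_t(k,\ell)\ge e^{-1}g_t(k,\ell).
\]

(ii) Since $\phi_\eps(x)\ge x\wedge1$, part (i) gives $|\partial_sK^\eps_s(x,y)|\le C\tau^{-5/2}e^{-\kappa y}$. For $f=g_t(\cdot,\ell)$, summation by parts gives
\[
\varphi(k)f(k+1)-\varphi(k+1)f(k)=2\sum_{i=0}^km_i\varphi(i)\,\partial_tf(i)-(b^+-b)f(0).
\]
Divide by $\varphi(k)\varphi(k+1)$ and rescale. This yields
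\[
\eps^{-2}|K^\eps_s(x+\eps^2,y)-K^\eps_s(x,y)|\le2(\eps^2m_0+x)\max_{x'\le x}|\partial_sK^\eps_s(x',y)|+A_*K^\eps_s(0,y),
\]
which proves \eqref{eq:lip}.

(iii) Let $\lambda=\eps^4w^2/2$ with $\operatorname{Re}w>0$, and let $\eps^2k\to x$, $\eps^2\ell\to y$. Since $\eps^2m_0\to0$, \eqref{eq:res} gives
\[
\eps^2G_\lambda(k,\ell)\to\frac{e^{-w|x-y|}-e^{-w(x+y)}}{w}+\frac{2e^{-w(x+y)}}{A+w},
\]
which is the Laplace transform of \eqref{eq:PA} at $w^2/2$. By \eqref{eq:resbound} and dominated convergence on $\Gamma$, we get $K_t^\eps(x,y)\to K_t(x,y)$ for $x,y>0$. Part (ii) and symmetry give equicontinuity up to the boundary.
\end{proof}

By (iii), the bounds \eqref{eq:hk} for $j=0$ and \eqref{eq:lip} also hold for $K$. In the rest of this section we allow $\eps=0$, which refers to the continuous objects with $\fm_0$ the Lebesgue measure, and we drop the index $\eps$. The semigroup property gives
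\begin{equation}\label{eq:semi}
\int K_{t-s}(x,y)\phi(y)^2u_s(y)\,\fm(dy)=u_t(x).
\end{equation}

\begin{lemma}\label{lem:key}
For $0\le s\le t\le T$, $x\ge\eps^2$ and $y\ge0$ (with $0<s<t$ if $\eps=0$),
\begin{align}
K_t(x,y)&\le C\Psi_t(x)e^{-\kappa y},\label{eq:k1}\\
K_t(x,y)\phi(y)^2&\le C\,\bar t^{-1/2}e^{-c|x-y|/\sqrt{\bar t}-\kappa|x-y|},\label{eq:k2}\\
K_{t-s}(x,y)\phi(y)^2\Psi_s(y)&\le C\Big(\bar s^{-1/2}+\overline{(t-s)}^{\,-1/2}\Big)\Psi_t(x).\label{eq:key}
\end{align}
\end{lemma}

\begin{proof}
Since $\phi$ is affine, nonnegative and nondecreasing, $\phi(x+v)\le(1+|x-y|/v)\,\phi(y+v)$ for $v>0$. Together with Lemma \ref{lem:kernel} (i), this gives \eqref{eq:k1} and \eqref{eq:k2}.

If $s\le t/2$, combine $K_{t-s}(x,y)\le C\Psi_t(x)e^{-\kappa y}$ with $\phi(y)^2\Psi_s(y)\le\bar s^{-1/2}e^{\kappa y}$. If $s\ge t/2$, combine \eqref{eq:k2} at time $t-s$ with
\[
\Psi_s(y)\le C\Psi_t(x)\big(1+|x-y|/\sqrt{\bar t}\,\big)^2e^{\kappa|x-y|}.
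\]
In both cases we obtain \eqref{eq:key}.
\end{proof}

\subsection{Stochastic integrals}
For a deterministic function $F$ on $[0,T]\times\R_+$, define
\[
\cI(F)=c_\eps\eps^2\sum_{k\ge0}m_k\,\phi(\eps^2k)\int F(s,\eps^2k)\,dM_{\eps^{-4}s}(k)\quad(\eps>0),\qquad \cI(F)=\iint F\phi^2U\,\xi\quad(\eps=0).
\]
In the second case $U$ is any adapted field. Let $\cN_t(x)=\cI\big(K_{t-\cdot}(x,\cdot)\one_{[0,t)}\big)$. For $\eps>0$, Lemma \ref{lem:HC} gives Duhamel's formula
\begin{equation}\label{eq:duhamel}
U^\eps=u^\eps+\cN .
\end{equation}

We use Kunita's inequality \cite[Theorem 4.4.23]{App}. It states that for $n\ge2$ a compensated Poisson integral $X$ satisfies $\E|X_t|^n\le C_n\E\langle X\rangle_t^{n/2}+C_n\E\sum_{s\le t}|X_s-X_{s-}|^n$. By Lemma \ref{lem:HC}, a jump of $\cI(F)$ at $y=\eps^2k$ has size at most $C\eps\,\fm(\{y\})|F|\phi^2U$, and such jumps occur at rate at most $C\eps^{-4}/m_k$. Set
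\[
\mathcal V=\iint F^2\phi^4\|U_s(y)\|_n^2\,\fm(dy)\,ds,\qquad \mathcal S=\sup_{s,y}\ \eps\,\fm(\{y\})\,|F|\,\phi^2\,\|U_s(y)\|_n .
\]
By Minkowski's inequality, the two terms in Kunita's inequality are at most $C\mathcal V^{n/2}$ and $C\mathcal S^{n-2}\mathcal V$. Therefore
\begin{equation}\label{eq:BDG}
\|\cI(F)\|_n^2\le C(\mathcal V+\mathcal S^2),
\end{equation}
and $\mathcal S$ can be omitted if $n=2$. For $\eps=0$, \eqref{eq:BDG} holds with $\mathcal S=0$ by the Burkholder inequality.

For $n\ge2$, $\lambda\ge0$ and $\mu\neq0$, define
\[
[U]_\lambda=\sup_{0<t\le T,\ x\ge\eps^2}\ e^{-\lambda t}\,\frac{\|U_t(x)\|_n^2}{u_t(x)\Psi_t(x)} .
\]
By \eqref{eq:k1}, $u\le C|\mu|_\kappa\Psi$, so that $[u]_\lambda\le C|\mu|_\kappa$.

\begin{lemma}\label{lem:apriori}
\begin{enumerate}
\item[(i)] We have $[\cN]_\lambda\le C(\lambda^{-1/2}+\eps)[U]_\lambda$, with $C$ independent of $\lambda>0$.
\item[(ii)] Let $(t,x),(t',x')\in[\delta,T]\times[\eps^2,x_*]$ with $\delta>0$, and assume that $d:=|t-t'|+|x-x'|\ge\eps^4$. Then $\|\cN_t(x)-\cN_{t'}(x')\|_n^2\le C\,[U]_0\,d^{1/6}$, where $C$ also depends on $\delta$, $x_*$ and $|\mu|_\kappa$.
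\end{enumerate}
\end{lemma}

\begin{proof}
For $\eps>0$, the ratio $U_s(0)/U_s(\eps^2)$ is $1+O(\eps)$, and the corresponding ratios for $u_s$ and $\Psi_s$ are bounded above and below. Hence $\|U_s(y)\|_n^2\le Ce^{\lambda s}[U]_\lambda\, u_s(y)\Psi_s(y)$ for all $y$, including $y=0$.

(i) Take $F=K_{t-s}(x,y)$ and write $F^2\phi^4u_s\Psi_s=(F\phi^2\Psi_s)(F\phi^2u_s)$. By \eqref{eq:key} and \eqref{eq:semi},
\begin{equation}\label{eq:inner}
\int F^2\phi^4u_s\Psi_s\,d\fm\le C\big(s^{-1/2}+(t-s)^{-1/2}\big)u_t(x)\Psi_t(x).
\end{equation}
Moreover, $\int_0^t(s^{-1/2}+(t-s)^{-1/2})e^{-\lambda(t-s)}ds\le C\lambda^{-1/2}$. This bounds $\mathcal V$. For $\mathcal S$, we have $\fm(\{y\})\le C\eps$, $\fm(\{y\})F\phi^2u_s\le u_t(x)$ by \eqref{eq:semi}, and $F\phi^2\Psi_s\le C\eps^{-2}\Psi_t(x)$ by \eqref{eq:key}. Thus $\mathcal S^2\le C\eps\,e^{\lambda t}[U]_\lambda u_t(x)\Psi_t(x)$.

(ii) We may assume that $t\le t'$ and that $\tau:=d^{1/3}$ is at most $1\wedge\delta/2$. Let $F$ be the difference of the two kernels. By \eqref{eq:inner}, the times $s>t-\tau$ contribute at most $C[U]_0\tau^{1/2}$ to $\mathcal V$. For $s\le t-\tau$, \eqref{eq:lip} gives $|F|\phi^2\Psi_s\le C\tau^{-5/2}d\,s^{-1/2}$, and \eqref{eq:semi} gives $\int|F|\phi^2u_s\,d\fm\le u_t(x)+u_{t'}(x')\le C$. Hence $\mathcal V\le C[U]_0d^{1/6}$. Finally, $\mathcal S^2\le C[U]_0\,\eps\le C[U]_0\,d^{1/4}$.
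\end{proof}

\begin{proposition}\label{prop:moment}
If $\sup_\eps|\mu_\eps|_\kappa<\infty$, then for every $n\ge2$ and all $t\le T$, $x\in\eps^2\N$,
\begin{equation}\label{eq:moment}
\|U^\eps_t(x)\|_n^2\le C\,u^\eps_t(x)\,\Psi^\eps_t(x).
\end{equation}
\end{proposition}

\begin{proof}
For fixed $\eps$, the number of jumps of $Z(k)$ is dominated by a Poisson variable. So for $k\geq 1$ and $t\le\eps^{-4}T$, we have $\|Z_t(k)\|_n\le C_\eps Z_0(k)\le C'_\eps\E Z_t(k)$. With $u^\eps\le C\Psi^\eps$, this shows that $[U^\eps]_\lambda<\infty$. By \eqref{eq:duhamel} and Lemma \ref{lem:apriori} (i),
\[
[U^\eps]_\lambda\le C+C(\lambda^{-1/2}+\eps)[U^\eps]_\lambda .
\]
It remains to take $\lambda$ large.
\end{proof}

\section{Existence and uniqueness of the macroscopic solution}\label{s:she}

\begin{proof}[Proof of Proposition \ref{prop:exist}]
We may assume that $\mu\ne0$. By Lemma \ref{lem:apriori} (i) with $\eps=0$, for every $n\geq 2$ the map $U\mapsto u+\cN$ is a contraction for the norm $[\,\cdot\,]_\lambda^{1/2}$ when $\lambda$ is large. Hence the Picard iterates converge in all these norms, and the case $n=2$ gives uniqueness. Lemma \ref{lem:apriori} (ii) and Kolmogorov's criterion give a continuous version.
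\end{proof}

The construction shows that $U$ is a measurable function of $\xi$ and is linear in $\mu$. It also gives the Markov property: conditionally on the past up to time $s>0$, the field $U_{s+\cdot}$ is the solution with initial condition $U_s\phi^2dy$ and the shifted noise. Indeed, $U_{s+\cdot}$ satisfies the restarted equation by stochastic Fubini and has second moments bounded by $Ce^{2\kappa x}$ on bounded time intervals. By \eqref{eq:k2}, the restarted Picard iterates converge to it.

\section{Critical and maximal current regimes: proof of Theorem \ref{thm:kpz}}\label{s:kpz}

We work under the assumptions of Theorem \ref{thm:kpz}. Lemma \ref{lem:kernel}, applied with $\kappa+1$ to control the tails, shows that $u^\eps\to u$ locally uniformly on $(0,\infty)\times\R_+$. The convergence $U^\eps\Rightarrow U$ follows from Proposition \ref{prop:exist} and the next two propositions. The convergence of the logarithms then follows from Proposition \ref{prop:pos}, which we prove in Section \ref{ss:pos}.

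\begin{proposition}[Tightness]\label{prop:tight}
The family $(U^\eps)$ is tight and its limit points are continuous.
\end{proposition}

\begin{proposition}[Identification of limit points]\label{prop:ident}
On an extension of its probability space, every limit point is a solution with initial condition $\mu$.
\end{proposition}

\subsection{Tightness: proof of Proposition \ref{prop:tight}}
Let $\hat U^\eps$ be the bilinear interpolation of the values of $U^\eps$ on the grid $\eps^4\N\times\eps^2\N^*$, taken constant in $x$ on $[0,\eps^2]$. We apply \eqref{eq:moment} and Lemma \ref{lem:apriori} (ii) to $\cN$, and \eqref{eq:lip} to $u^\eps$. On compact subsets of $(0,\infty)\times\R_+$, and for every $n$, this gives $\|\hat U^\eps_t(x)\|_n\le C$ and
\[
\|\hat U^\eps_t(x)-\hat U^\eps_{t'}(x')\|_n\le C(|t-t'|+|x-x'|)^{1/12}.
\]
By Kolmogorov's criterion, $(\hat U^\eps)$ is tight for locally uniform convergence.

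A compact set meets $O(\eps^{-6})$ cells of the grid. The number of jumps of $h(k)$, $k\ge1$, in a microscopic time unit is dominated by a Poisson variable of mean $2$. With probability tending to one, it is at most $\eps^{-1/2}$ in all these cells. The values of $U^\eps$ at neighbouring sites have ratio $1+O(\eps)$. Hence $U^\eps/\hat U^\eps\to1$ locally uniformly in probability. \qed

\subsection{Identification of limit points: proof of Proposition \ref{prop:ident}}
Let $U$ be a limit point and $\cZ=\phi U$. By \eqref{eq:moment} and Fatou's lemma, $\|U_t(x)\|_2^2\le Cu_t(x)\Psi_t(x)$. We write $(f,g)=\int fg\,dx$ and $(f,g)_\eps=\int fg\,d\fm_\eps$, and we let $\Delta_\eps$ be the discrete Laplacian of mesh $\eps^2$, normalised so that $\Delta_\eps f\to f''$.

\emph{The noise.} For $f\in C_c^\infty((0,\infty))$ and $t\ge\delta>0$, the process
\[
\mathsf M^\eps_t(f)=(\cZ^\eps_t,f)_\eps-(\cZ^\eps_\delta,f)_\eps-\frac12\int_\delta^t(\cZ^\eps_s,\Delta_\eps f)_\eps\,ds
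\]
is a martingale. Let $\nabla^\pm Z(k)=Z(k\pm1)-Z(k)$. For $k\ge1$, It\^o's formula and the identity $\Delta(Z^2)=2Z\Delta Z+(\nabla^+Z)^2+(\nabla^-Z)^2$ give
\begin{equation}\label{eq:energy}
d\langle M(k)\rangle_t=\tfrac12\big[(\nabla^+Z_t)^2+(\nabla^-Z_t)^2\big](k)\,dt+d\big(Z_t(k)^2\big)-\tfrac12\Delta(Z_t^2)(k)\,dt+d(\text{martingale}).
\end{equation}
Since $h$ has increments $\pm1$, we have $(\nabla^\pm Z)^2=\eps^2Z^2(1+O(\eps))$ for every configuration. Multiply \eqref{eq:energy} by $c_\eps^2\eps^4f(\eps^2k)^2$, sum over $k$ and integrate in time. Up to a martingale, $\langle\mathsf M^\eps(f)\rangle_t$ equals
\[
(1+O(\eps))\int_\delta^t\big((\cZ_s^\eps)^2,f^2\big)_\eps ds+\eps^2\big((\cZ_t^\eps)^2-(\cZ^\eps_\delta)^2,f^2\big)_\eps-\frac{\eps^2}2\int_\delta^t\big((\cZ_s^\eps)^2,\Delta_\eps f^2\big)_\eps ds .
\]
By \eqref{eq:moment}, $\mathsf M^\eps_t(f)^2-\int_\delta^t((\cZ^\eps_s)^2,f^2)_\eps ds$ is therefore a martingale up to an error $O(\eps)$ in $L^1$. All these variables are uniformly integrable. So the limit $\mathsf M_t(f)$ is a continuous martingale with quadratic variation $\int_\delta^t(\cZ_s^2,f^2)\,ds$.

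These martingales extend to an orthogonal martingale measure $\mathsf M$ on $(0,\infty)^2$ \cite[Chapter 2]{Walsh}. As in \cite{KS}, take an independent white noise $\xi'$ and set $\xi=\one_{\cZ\ne0}\cZ^{-1}\mathsf M+\one_{\cZ=0}\xi'$. Then $\xi$ is a white noise and $\mathsf M=\cZ\xi$. For $G\in C_c^\infty((0,\infty)^2)$, we consequently have
\begin{equation}\label{eq:weak}
\cI^\eps(G/\phi_\eps)=-\int\big(\cZ^\eps_s,\partial_sG+\tfrac12\Delta_\eps G\big)_\eps ds,\qquad \cI^0(G/\phi)=-\int\big(\cZ_s,\partial_sG+\tfrac12\partial_{yy}G\big)ds .
\end{equation}

\emph{Boundary and initial conditions.} Fix $t>0$ and $x\ge0$, and let $x_\eps\in\eps^2\N^*$ tend to $x$. Let $\psi\in C_c^\infty((0,t)\times(0,\infty))$ with $0\le\psi\le1$, and set $G(s,y)=\psi(s,y)K_{t-s}(x,y)\phi(y)$. By \eqref{eq:duhamel}, \eqref{eq:BDG} with $n=2$, and \eqref{eq:moment},
\[
\big\|U^\eps_t(x_\eps)-u^\eps_t(x_\eps)-\cI^\eps(G/\phi_\eps)\big\|_2^2\le C\int_0^t\!\!\int\big(K^\eps_{t-s}(x_\eps,\cdot)-G/\phi_\eps\big)^2\phi_\eps^4\,u_s^\eps\Psi_s^\eps\,d\fm_\eps\,ds .
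\]
The inner integral converges for each $s\in(0,t)$ by Lemma \ref{lem:kernel}, and it is dominated thanks to \eqref{eq:inner}. On the left we use \eqref{eq:weak} and Fatou's lemma. This gives
\[
\big\|U_t(x)-u_t(x)-\cI^0(G/\phi)\big\|_2^2\le C\int_0^t\!\!\int(1-\psi)^2K_{t-s}(x,y)^2\phi(y)^4u_s(y)\Psi_s(y)\,dy\,ds .
\]
Let $\psi\uparrow1$. By \eqref{eq:inner}, the right side tends to zero, and $\cI^0(G/\phi)$ tends in $L^2$ to the stochastic integral in \eqref{eq:mild}. Thus \eqref{eq:mild} holds. \qed

\subsection{Positivity: proof of Proposition \ref{prop:pos}}\label{ss:pos}
\emph{Comparison.} Every admissible $\mu$ arises as a limit as in Theorem \ref{thm:kpz}. If $\mu=\phi f\,dy$ with $f$ bounded and $\log f$ Lipschitz, take $c_\eps=f(0)$ and a configuration with $\eps h_0(k)=\log(f(\eps^2k)/f(0))+O(\eps)$. The general case follows by a diagonal argument. Since $U^\eps\Rightarrow U$, we get $U\ge0$. By linearity, $U$ is nondecreasing in $\mu$.

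\emph{Reduction.} By \eqref{eq:mild} and \eqref{eq:inner}, $\int K_{1-s}(0,y)\phi(y)^2U_s(y)\,dy\to u_1(0)>0$ in $L^2$ as $s\to0$. So $U_s\not\equiv0$ with probability tending to one. By continuity, comparison and the Markov property, it suffices to treat $\mu=\one_I\phi^2dy$, where $I\subset[0,x_*]$ is an interval and $x_*$ is arbitrarily large.

\emph{One step.} For such initial conditions, $u\le C$ by \eqref{eq:k2}. The proof of Lemma \ref{lem:apriori} then applies with $u_s\Psi_s$ replaced by $1$, using \eqref{eq:k2} in place of \eqref{eq:key} and \eqref{eq:semi}. No restriction $t\ge\delta$ is needed. We obtain $\|U_t(x)\|_n\le C$, and a H\"older bound for $\cN$ on $[0,1]\times[0,x_*]$ with $\cN_0=0$, both uniformly in $I$. By Kolmogorov's criterion with $n$ large, for each fixed $c_0>0$,
\begin{equation}\label{eq:noise}
\P\Big(\sup_{t\le2\tau,\ x\le x_*}|\cN_t(x)|>c_0\Big)\le C\tau^2 .
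\end{equation}

Let $\tau$ be small and $|I|\ge2\sqrt\tau$, and let $I^+$ be the $\sqrt\tau$-neighbourhood of $I$ in $[0,x_*]$. We claim that $u\ge2c_0$ on $[\tau,2\tau]\times I^+$, for some $c_0>0$ independent of $\tau$ and $I$. For $x\in I^+$, the interval $I$ contains an interval of length $\sqrt\tau$ on which $y\ge\sqrt\tau$ and $|x-y|\le3\sqrt\tau$. It suffices to check that $K_t(x,y)\phi(y)^2\ge c\,p_t(x-y)$ there.
\begin{itemize}
\item If $A=+\infty$, the ratio of the two kernels is $\frac yx(1-e^{-2xy/t})\ge c\min(y/x,y^2/t)\ge c$.
\item If $A$ is finite, restricting the integral in \eqref{eq:PA} to $w\le\sqrt t$ shows that the last term is at least $c\,p_t(x+y)$. Hence $P_t(x,y)\ge c\,p_t(x-y)$, and $\phi(y)/\phi(x)\ge c$.
\end{itemize}
By \eqref{eq:noise}, $U\ge c_0$ on $[\tau,2\tau]\times I^+$ with probability at least $1-C\tau^2$.

\emph{Iteration.} Let $I_j$ be the $j\sqrt\tau$-neighbourhood of $I$ in $[0,x_*]$. We restart the equation at times $j\tau$ and use comparison. With probability at least $1-CT\tau$, we have $U\ge c_0^j$ on $[j\tau,(j+1)\tau]\times I_j$ for all $1\le j\le T/\tau$. On this event $U>0$ on $[2x_*\sqrt\tau,T]\times[0,x_*]$. Letting $\tau\to0$ concludes the proof. \qed

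\subsection{Proof of Corollary \ref{cor:empty}}
Here $Z_0(k)=e^{-\eps k}$. Since $\sum_kke^{-\eps k}=1/(2\nu)$, the definition of $b$ gives
\[
m_0+\sum_{k\ge1}(1+bk)e^{-\eps k}=\frac{\alpha(1+e^{-\eps})}{a(e^\eps-1)}\sim\frac{2\alpha}{(\alpha+\gamma)\eps}.
\]
Replacing $b$ by $b^+$ changes the left side by $O(1)$. This is negligible, because \eqref{eq:rho} gives $\alpha/(\alpha+\gamma)\ge\rho\ge1/3$. Take $c_\eps=(\alpha+\gamma)(1+A_\eps^+)/(2\alpha\eps)$. Then the total mass of $\mu_\eps$ tends to $1$, and its mass outside any neighbourhood of $0$ tends to $0$. So Theorem \ref{thm:kpz} applies with $\mu=\delta_0$. The first statement follows since $\eps^{-4}\nu=\frac1{2\eps^2}+\frac1{24}+o(1)$. For the FASEP, $b=1-e^{-\eps}$, and the second statement follows from \eqref{eq:map}. \qed

\section{Low density regime: proof of Theorem \ref{thm:low}}\label{s:low}

In this section time is microscopic. By Lemma \ref{lem:param}, $r/\eps\to\infty$. We set $L=1/(\eps r)$, so that $\eps^{-1}\le L\ll\eps^{-2}$. Let $\sigma'$ be the process started from the product Bernoulli measure of density $\rho$, and let $J',h',Z'$ be the associated quantities.

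This measure is stationary. Indeed, let $f$ be a cylinder function and $\bar\sigma_k=\sigma'(k)-\rho$. The contributions of the bonds to the mean of the generator applied to $f$ telescope to $-(p-q)\E[\bar\sigma_1f]$. By \eqref{eq:rho}, the reservoir contributes the opposite amount.

\subsection{The stationary process}

\begin{lemma}\label{lem:KV}
If $|a_k|\le L^{-1}e^{-ck/L}$ for $k\ge1$, then
\[
\Big\|\int_0^t\bar\sigma_1\,ds\Big\|_2^2+\Big\|\int_0^t\sum_ka_k\bar\sigma_k\,ds\Big\|_2^2\le C\chi Lt,\qquad \Big\|\int_0^t\sum_ka_k\bar\sigma_k\bar\sigma_{k+1}\,ds\Big\|_2^2\le C\chi^2t .
\]
\end{lemma}

\begin{proof}
The Kipnis--Varadhan inequality for stationary Markov processes \cite[Lemma 2.4]{KLO} states that
\[
\Big\|\int_0^tF(\sigma'_s)\,ds\Big\|_2^2\le Ct\,\sup_f\{2\E[Ff]-\mathcal D(f)\},
\]
where $C$ is universal, $\mathcal D$ is the Dirichlet form, and $f$ runs over cylinder functions. Let $\nabla_jf$, $j\ge1$, be the increment of $f$ when sites $j$ and $j+1$ are exchanged, and let $\nabla_0f=f|_{\sigma(1)=1}-f|_{\sigma(1)=0}$. By \eqref{eq:rho},
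\[
\mathcal D(f)=\frac{p+q}4\sum_{j\ge1}\|\nabla_jf\|_2^2+\frac{\alpha(1-\rho)+\gamma\rho}2\|\nabla_0f\|_2^2\ge\frac14\sum_{j\ge1}\|\nabla_jf\|_2^2+\frac{\eps\chi}2\|\nabla_0f\|_2^2 .
\]
Suppose that $F=\bar\sigma_1\Gamma_0+\sum_{j\ge1}(\bar\sigma_{j+1}-\bar\sigma_j)\Gamma_j$, where each $\Gamma_j$ depends only on the sites beyond $j+1$. Then
\[
\E[Ff]=\chi\,\E[\Gamma_0\nabla_0f]-\frac12\sum_{j\ge1}\E[(\bar\sigma_{j+1}-\bar\sigma_j)\Gamma_j\nabla_jf].
\]
By Cauchy--Schwarz, the supremum above is at most $C\chi\big(\eps^{-1}\|\Gamma_0\|_2^2+\sum_{j\ge1}\|\Gamma_j\|_2^2\big)$. The three bounds follow on taking $\Gamma_j=\one_{j=0}$, $\Gamma_j=\sum_{k>j}a_k$ and $\Gamma_j=\sum_{k>j}a_k\bar\sigma_{k+1}$.
\end{proof}

\begin{proposition}\label{prop:stat}
We have $J'_t=\bar\jmath\,t+\bar M_t+\mathcal E_t$, where $\bar M$ is a martingale with jumps of size at most $1$, and
\[
\E\bar M_t^2=\bar\jmath\,rt,\qquad \operatorname{Var}\langle\bar M\rangle_t\le C\bar\jmath\,rt,\qquad \E\mathcal E_t^2\le C\chi(L+\eps^2\chi t).
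\]
\end{proposition}

\begin{proof}
Set $p'=p(1-\rho)+q\rho$, $q'=p\rho+q(1-\rho)$, $d=p'-q'=(p-q)r$ and $\varsigma=\alpha+\gamma$. Note that $dL\to1$. Let $J'_t(k)$ be the net number of particles that have crossed from $k$ to $k+1$, with $J'_t(0)=J'_t$. Its compensator has density
\[
\bar\jmath-\varsigma\bar\sigma_1\quad(k=0),\qquad \bar\jmath+p'\bar\sigma_k-q'\bar\sigma_{k+1}-(p-q)\bar\sigma_k\bar\sigma_{k+1}\quad(k\ge1).
\]
The weights
\[
w_0=\frac d{\varsigma+d},\qquad w_k=\frac{\varsigma}{\varsigma+d}\,\frac d{p'}\Big(\frac{q'}{p'}\Big)^{k-1}\quad(k\geq1)
\]
sum to one and cancel the linear terms. Hence
\[
\sum_{k\ge0}w_kJ'_t(k)=\bar\jmath\,t+\bar M_t-(p-q)\int_0^t\sum_{k\ge1}w_k\bar\sigma_k\bar\sigma_{k+1}\,ds
\]
for a martingale $\bar M$ with jumps at most $1$. By conservation of particles,
\[
J'_t-\sum_kw_kJ_t'(k)=\sum_{j\ge1}\big(\sigma'_t(j)-\sigma'_0(j)\big)\sum_{k\ge j}w_k ,
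\]
which has second moment at most $C\chi L$. With Lemma \ref{lem:KV}, this gives the bound on $\mathcal E_t$.

The density of $\langle\bar M\rangle$ is
\[
w_0^2\big(\alpha(1-\sigma'(1))+\gamma\sigma'(1)\big)+\sum_{k\ge1}w_k^2\big(p\sigma'(k)+q\sigma'(k+1)-(p+q)\sigma'(k)\sigma'(k+1)\big).
\]
By \eqref{eq:rho}, $\alpha(1-\rho)+\gamma\rho=\chi(2\varsigma+d)$. So this density has mean
\[
\chi\,\frac{d^2(2\varsigma+d)+d\varsigma^2}{(\varsigma+d)^2}=\chi d=\bar\jmath\,r .
\]
Since $w_0^2\varsigma\le d$ and $w_k^2\le CdL^{-1}e^{-ck/L}$, Lemma \ref{lem:KV} gives $\operatorname{Var}\langle\bar M\rangle_t\le Cd^2\chi Lt\le C\bar\jmath\,rt$.
\end{proof}

\subsection{Comparison with the empty initial condition}
Run $\sigma$, started from the empty configuration, and $\sigma'$ with the same clocks. Then $\sigma_t\le\sigma'_t$. Let $\zeta_t(k)=\sum_{i=1}^k(\sigma'_t(i)-\sigma_t(i))$. The process $N_t=J_t-J'_t$ counts the discrepancies removed by the reservoir, so it is nondecreasing. We have
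\begin{equation}\label{eq:hdiff}
h_t(k)=h'_t(k)-2N_t-2\zeta_t(k).
\end{equation}
Let $\vartheta$ be either $1$ or $e^{\eps r-6\eps^2}$, and define
\[
Y_t=\sum_km_k\vartheta^kZ_t(k),\qquad \pi_t(k)=\frac{m_k\vartheta^kZ_t(k)}{Y_t},
\]
and likewise $Y'_t$ and $\pi'_t$. Set
\[
S_t=\frac{Y'_t}{Z'_t(0)},\qquad R_t=\frac{Y_t}{Z_t(0)S_t}=\sum_k\pi'_t(k)e^{-2\eps\zeta_t(k)}\in(0,1].
\]
Hoeffding's lemma gives $\E e^{s(2\sigma'(1)-1)}\le e^{-sr+s^2/2}$ for $s\in\R$. It follows that
\begin{equation}\label{eq:ES}
\E S_t\le m_0+CL\quad\text{if }\vartheta=1,\qquad \E S_t\le m_0+C\eps^{-2}\quad\text{if }\vartheta>1 .
\end{equation}
By Jensen's inequality applied to the terms $1\le k\le\lceil L\rceil$ of the sum defining $S_t$, it also follows that
\begin{equation}\label{eq:Sinv}
\|1/S_t\|_2\le C/L .
\end{equation}

\begin{lemma}\label{lem:contract}
For $0\le s\le t\le\eps^{-4}T$,
\begin{align}
\E\big[1-e^{-2\eps(N_t-N_s)}\big]&\le\E[1-R_s]+C(\eps/r)^4,\label{eq:c1}\\
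\E[1-R_t]&\le C\big(L\,\E S_0/t\big)^{1/2}.\label{eq:c2}
\end{align}
\end{lemma}

\begin{proof}
Let $W=Y/Y'=e^{-2\eps N}R$. By \eqref{eq:Hz} and the symmetry of $H$, the drift of $Y$ is $\omega(\vartheta)Y+\mathsf cZ(0)$ with $\mathsf c=-D(\vartheta)/2$, and similarly for $Y'$. Jensen's inequality gives $\theta^{-1}\ge e^{\eps r}\ge\vartheta\ge1$. Since $D(\theta)=0$,
\[
\mathsf c=\tfrac12(\vartheta-\theta)+m_0\big(\omega(\theta)-\omega(\vartheta)\big)\ge\tfrac12(1-\theta)\ge c/L .
\]

\emph{The drift of $W$.} A clock acting at site $k$ multiplies $Z(k)$ by $1+\delta$ and $Z'(k)$ by $1+\delta'$. Here $\delta,\delta'\in\{0,\delta_*\}$, where $\delta_*=e^{\pm2\eps}-1$ depends only on the clock. In particular, $\delta\delta'\le\delta'^2$. Writing $\pi=\pi(k)$ and $\pi'=\pi'(k)$, the relative change of $W$ is
\[
\pi\delta-\pi'\delta'-\frac{\pi'\delta'(\pi\delta-\pi'\delta')}{1+\pi'\delta'}\ \ge\ \pi\delta-\pi'\delta'-C\eps^2\pi'(\pi-\pi')^+ .
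\]
These changes are summable against the clock rates, uniformly in the configuration, so Dynkin's formula applies. The terms $\pi\delta-\pi'\delta'$ sum to
\[
\mathsf c\Big(\frac{Z(0)}Y-\frac{Z'(0)}{Y'}\Big)=\frac{\mathsf c}S\Big(\frac1R-1\Big).
\]
For the remaining terms, let $\Theta=\sup_k\vartheta^kZ'(k)/Z'(0)$. Then $\pi'(k)/m_k\le\Theta/S$. Moreover $\pi(k)\le\pi'(k)/R$, so $\sum_k(\pi(k)-\pi'(k))^+\le1/R-1$. By Lemma \ref{lem:HC}, the drift of $W$ is therefore at least
\begin{equation}\label{eq:driftW}
e^{-2\eps N}\,\frac{1-R}{S}\,(\mathsf c-C_1\eps^2\Theta)\ \ge\ e^{-2\eps N}\Big(\frac{\mathsf c\,(1-R)}{2S}-V\Big),\qquad V=\frac{C_1\eps^2\Theta}{S}\one_{\{C_1\eps^2\Theta>\mathsf c/2\}} .
\end{equation}

\emph{The error $V$.} This variable depends only on $\sigma'$. By Hoeffding's lemma, $(\vartheta^kZ'(k)/Z'(0))^{12}$ is a supermartingale in $k$. Hence $\P(\Theta>y)\le y^{-12}$. The indicator in $V$ forces $\Theta>cr/\eps$. By Cauchy--Schwarz and \eqref{eq:Sinv},
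\[
\eps^{-4}\,\E V\le C\eps^{-2}L^{-1}(\eps/r)^5=C(\eps/r)^4 .
\]

\emph{Conclusion.} Since $N$ is nondecreasing, \eqref{eq:driftW} gives $\E[e^{2\eps N_s}W_t]\ge\E R_s-t\,\E V$. Together with $W_t\le e^{-2\eps N_t}$, this proves \eqref{eq:c1}.

For the same reason, the drift of $R=e^{2\eps N}W$ is at least $\mathsf c(1-R)/(2S)-V$. As $0\le R\le1$, we get
\[
\int_0^t\E\big[(1-R_s)/S_s\big]\,ds\le CL .
\]
The integrand is nonincreasing in $s$. Indeed, $S$ depends only on $\sigma'$, and $R$ is nondecreasing in $\sigma$. A copy of $\sigma$ restarted from the empty configuration at a later time stays below $\sigma$, while $\sigma'$ is stationary. So $\E[(1-R_t)/S_t]\le CL/t$. Finally, by Cauchy--Schwarz,
\[
\E[1-R_t]\le\E\sqrt{1-R_t}\le\big(\E[(1-R_t)/S_t]\;\E S_t\big)^{1/2},
\]
which proves \eqref{eq:c2}.
\end{proof}

\begin{proposition}\label{prop:discr}
For fixed $t>0$, $x\ge0$ and $k=\lfloor\eps^{-2}x\rfloor$,
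\[
N_{\eps^{-4}t}=\frac1{2\eps}\log\frac1r+o_\P(1+\Sigma),\qquad \zeta_{\eps^{-4}t}(k)=o_\P(1+\Sigma).
\]
\end{proposition}

\begin{proof}
Recall that $\Sigma^2$ is of order $\rho r\eps^{-3}$. By passing to subsequences, it suffices to treat the cases below. We begin with $N$, taking $\vartheta=1$.

\emph{The estimate on $N$ when $\rho\to0$.} We have
\[
\E[1-R_0]\le(e^\eps-1)\sum_{i\ge1}\big((e^{-\eps}+2\rho\sinh\eps)^i-e^{-\eps i}\big)\le C\rho .
\]
By \eqref{eq:c1}, $N_{\eps^{-4}t}=O_\P(\rho/\eps+\eps^3)$. Also $\eps^{-1}\log(1/r)=O(\rho/\eps)$. Both are $o_\P(1+\Sigma)$.

\emph{The estimate on $N$ when $\liminf\rho>0$.} Now $m_0\le C/\eps$ and $\eps\Sigma\to\infty$. It suffices to show that $2\eps N_{\eps^{-4}t}-\log(1/r)$ is tight. Let $t_1=\varkappa L^2\ll\eps^{-4}$, with $\varkappa$ a large constant. By \eqref{eq:ES} and Lemma \ref{lem:contract}, with probability at least $1-C\varkappa^{-1/2}-o(1)$,
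\[
R_{t_1}\ge\tfrac12\qquad\text{and}\qquad 2\eps(N_{\eps^{-4}t}-N_{t_1})\le1 .
\]
Moreover,
\[
r^{-1}e^{-2\eps N_{t_1}}=\frac{\eps Y_{t_1}}{R_{t_1}\,(S_{t_1}/L)\,Z'_{t_1}(0)} .
\]
It remains to check, for fixed $\varkappa$, that the logarithms of $S_{t_1}/L$, $Z'_{t_1}(0)$ and $\eps Y_{t_1}$ are tight. For the first, use \eqref{eq:ES} and \eqref{eq:Sinv}. For the second, $\log Z'_{t_1}(0)=\nu t_1-2\eps J'_{t_1}$. We have $|\nu-2\eps\bar\jmath|\le CL^{-2}$, and $\eps(J'_{t_1}-\bar\jmath\,t_1)\to0$ in $L^2$ by Proposition \ref{prop:stat}.

To bound $Y_{t_1}$ from above, note that $D(\theta)=0$ gives $-b=1-\theta+2m_0\omega(\theta)$. Since $\omega(\theta^2)\ge4\omega(\theta)$,
\[
D(\theta^2)\ge\theta(1-\theta)+6m_0\omega(\theta)\ge-b/2 .
\]
By \eqref{eq:Hz}, the function $f(i)=1+2\theta^{2i}$ satisfies $Hf\le\omega(\theta^2)f\le CL^{-2}f$. Hence $\E Y_{t_1}\le3e^{C\varkappa}Y_0\le C_\varkappa/\eps$.

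To bound $Y_{t_1}$ from below, increase $\alpha$ until $b=0$, and denote the resulting process with a superscript $0$. We realise it by adding an injection clock. Common clocks preserve the order of height functions, and the added clock only lowers $h^0$. So $h^0\le h$. Since also $m_0^0\le m_0$, we have $Y^0\le Y$. As $H^0$ annihilates constants, $Y^0$ is a martingale. Apply \eqref{eq:BDG} and \eqref{eq:moment} to this process, with $\phi_\eps=1$, $\kappa=0$ and $\mu_\eps$ normalised to have mass one. We get
\[
\big\|Y^0_{t_1}/Y_0^0-1\big\|_2^2\le C\int_0^{\eps^4t_1}\!\!\int u^\eps_s\Psi^\eps_s\,d\fm_\eps\,ds\le C(\eps^4t_1)^{1/2}\to0 .
\]
Since $Y^0_0\ge c/\eps$, the lower bound follows.

\emph{The estimate on $\zeta$.} If $\rho/\eps\to0$, then $\E\zeta_{\eps^{-4}t}(k)\le\rho k=o(\Sigma)$. If $\liminf\rho/\eps>0$, then $\Sigma\ge c/\eps$ and $m_0\le C\eps^{-2}$. Take $\vartheta=e^{\eps r-6\eps^2}$. By \eqref{eq:ES} and \eqref{eq:c2}, $\E[1-R_{\eps^{-4}t}]\le C(\eps/r)^{1/2}\to0$. At that time,
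\[
1-R\ge\big(1-e^{-2\eps\zeta(k)}\big)\sum_{i\ge k}\pi'(i).
\]
The random walk $i\mapsto\log(\vartheta^iZ'(i)/Z'(0))$ has steps of mean $-6\eps^2$ and variance at most $\eps^2$. So it is bounded in probability, uniformly over $i\le k+\eps^{-2}$. With \eqref{eq:ES}, this shows that $\sum_{i\ge k}\pi'(i)$ is bounded away from zero in probability. Therefore $\eps\zeta_{\eps^{-4}t}(k)\to0$ in probability.
\end{proof}

\subsection{Conclusion}
By stationarity, $h'_s(k)+2J'_s+rk$ is centred with variance $4\chi k=o(\Sigma^2)$. By Proposition \ref{prop:stat}, $\|\mathcal E_{\eps^{-4}t}\|_2=o(\Sigma)$. Combining these facts with \eqref{eq:hdiff} and Proposition \ref{prop:discr} gives
\[
h_{\eps^{-4}t}(k)+rk+2\bar\jmath\,\eps^{-4}t+\frac1\eps\log\frac1r=-2\bar M_{\eps^{-4}t}+o_\P(1+\Sigma).
\]

(i) Here $\Sigma\to\infty$. The martingale $\bar M_{\eps^{-4}t}/\Sigma$ has jumps at most $1/\Sigma$, and its predictable quadratic variation converges to $t$ in $L^2$. By the martingale central limit theorem \cite[Theorem 7.1.4]{EK}, it converges to a standard Brownian motion.

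(ii) Here $\eps^{-4}\bar\jmath\to\lambda$ and $\Sigma^2\to\lambda$, and the same estimates give $-\frac12(h_{\eps^{-4}t}(k)+k)=J'_{\eps^{-4}t}+o_\P(1)$. Let $X$ be the increment of $J'$ over a time interval of length $\eps^{-4}\delta$, and let $\mathcal F$ be the past at the start of this interval. By Proposition \ref{prop:stat},
\[
\E[X\,|\,\mathcal F]\to\lambda\delta\ \text{ in }L^2,\qquad \E[X(X-1)]\to\lambda^2\delta^2 .
\]
For every integer $X$ and real $s$, we have $|e^{isX}-1-(e^{is}-1)X|\le2X(X-1)$. Hence
\[
\limsup_{\eps\to0}\big\|\E[e^{isX}\,|\,\mathcal F]-1-(e^{is}-1)\lambda\delta\big\|_1\le2\lambda^2\delta^2 .
\]
Apply this successively along a partition of mesh $\delta$, and let $\delta\to0$. The joint characteristic functions of the increments of $J'_{\eps^{-4}t}$ then converge to those of a Poisson process of rate $\lambda$. \qed

\appendix
\section{Microscopic Hopf-Cole transform}\label{app}

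\begin{proof}[Proof of Lemma \ref{lem:HC}]
Each clock changes $h$ at a single site, by $\pm2$. For $k\ge1$, the drift of $Z(k)$ divided by $Z(k)$ is
\[
\nu+p(e^{-2\eps}-1)=e^{-\eps}-1,\qquad \nu+q(e^{2\eps}-1)=e^\eps-1,\qquad\text{or}\qquad \nu,
\]
according to whether $(\sigma(k),\sigma(k+1))$ is $(1,0)$, $(0,1)$, or has equal entries. In each case this equals $\frac12\Delta Z(k)/Z(k)$.

At the boundary, the ratio is $\nu+\alpha(e^{-2\eps}-1)$ if $\sigma(1)=0$ and $\nu+\gamma(e^{2\eps}-1)$ if $\sigma(1)=1$. In these two cases $Z(1)/Z(0)$ equals $e^{-\eps}$ and $e^{\eps}$ respectively. So in both cases the drift of $Z(0)$ is
\[
aZ(1)-(\alpha+\gamma-\nu)Z(0)=HZ(0).
\]
Finally, the boundary clocks have total rate $\alpha+\gamma\le e^\eps/(2m_0)$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:param}]
We have $p-q=\sinh\eps$, $e^\eps-\theta^{-1}=2\rho\sinh\eps$ and $\theta^{-1}-e^{-\eps}=2(1-\rho)\sinh\eps$. By \eqref{eq:rho},
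\[
a\theta-\alpha-\gamma=-2\theta\rho(1-\rho)\sinh^2\eps=\tfrac\theta2(\theta^{-1}-e^\eps)(\theta^{-1}-e^{-\eps})=\omega(\theta)-\nu .
\]
This says that $D(\theta)=0$, that is,
\begin{equation}\label{eq:b}
b=\theta-1-2m_0\omega(\theta)=(\theta-1)\big(1-m_0(1-\theta^{-1})\big).
\end{equation}
In particular, $b\le\theta-1\le e^\eps-1$. Next, $\alpha\ge\rho\sinh\eps$. For $\rho<1$ this follows from \eqref{eq:rho}, and for $\rho=1$ it follows from the minimality of $\rho$. So $m_0\le e^\eps/(2\rho\sinh\eps)$.

Since $1-\theta^{-1}=(2\rho-1)\sinh\eps-\nu$, the last factor in \eqref{eq:b} is at least $1-e^\eps/2\ge1/3$, and it tends to $1$ when $2\rho-1=O(\eps)$. Moreover, $\eps^{-2}(\theta-1)$ and $(2\rho-1)/\eps-\frac12$ have the same limits along subsequences. The last claim follows.
\end{proof}

\begin{thebibliography}{99}

\bibitem{App} D.~Applebaum, \emph{L\'evy processes and stochastic calculus}, 2nd ed., Cambridge University Press, 2009.

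\bibitem{BBCS} J.~Baik, G.~Barraquand, I.~Corwin and T.~Suidan, \emph{Facilitated exclusion process}, in Computation and Combinatorics in Dynamics, Stochastics and Control, Springer, 2018, 1--35.

\bibitem{BBS} G.~Barraquand, O.~Blondel and M.~Simon, \emph{Weakly asymmetric facilitated exclusion process}, arXiv preprint, 2023.

\bibitem{BC} G.~Barraquand and I.~Corwin, \emph{Markov duality and Bethe ansatz formula for half-line open ASEP}, Probab. Math. Phys. \textbf{5} (2024), 89--129.

\bibitem{BG} L.~Bertini and G.~Giacomin, \emph{Stochastic Burgers and KPZ equations from particle systems}, Comm. Math. Phys. \textbf{183} (1997), 571--607.

\bibitem{CD} L.~Chen and R.~C. Dalang, \emph{Moments and growth indices for the nonlinear stochastic heat equation with rough initial conditions}, Ann. Probab. \textbf{43} (2015), 3006--3051.

\bibitem{CS} I.~Corwin and H.~Shen, \emph{Open ASEP in the weakly asymmetric regime}, Comm. Pure Appl. Math. \textbf{71} (2018), 2065--2128.

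\bibitem{EK} S.~N. Ethier and T.~G. Kurtz, \emph{Markov processes: characterization and convergence}, Wiley, 1986.

\bibitem{Gartner} J.~G\"artner, \emph{Convergence towards Burgers' equation and propagation of chaos for weakly asymmetric exclusion processes}, Stoch. Proc. Appl. \textbf{27} (1987), 233--260.

\bibitem{GJ} P.~Gon\c{c}alves and M.~Jara, \emph{Nonlinear fluctuations of weakly asymmetric interacting particle systems}, Arch. Ration. Mech. Anal. \textbf{212} (2014), 597--644.

\bibitem{He} J.~He, \emph{Boundary current fluctuations for the half-space ASEP and six-vertex model}, Proc. London Math. Soc. \textbf{128} (2024), e12585.

\bibitem{KLO} T.~Komorowski, C.~Landim and S.~Olla, \emph{Fluctuations in Markov processes}, Springer, 2012.

\bibitem{KS} N.~Konno and T.~Shiga, \emph{Stochastic partial differential equations for some measure-valued diffusions}, Probab. Theory Related Fields \textbf{79} (1988), 201--225.

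\bibitem{Mueller} C.~Mueller, \emph{On the support of solutions to the heat equation with noise}, Stochastics \textbf{37} (1991), 225--245.

\bibitem{Par19} S.~Parekh, \emph{The KPZ limit of ASEP with boundary}, Comm. Math. Phys. \textbf{365} (2019), 569--649.

\bibitem{Par22} S.~Parekh, \emph{Positive random walks and an identity for half-space SPDEs}, Electron. J. Probab. \textbf{27} (2022), 1--47.

\bibitem{Walsh} J.~B. Walsh, \emph{An introduction to stochastic partial differential equations}, \'Ecole d'\'Et\'e de Probabilit\'es de Saint-Flour XIV, Springer, 1986, 265--439.

\bibitem{Yang} K.~Yang, \emph{KPZ equation from open ASEP with general boundary asymmetry}, arXiv:2507.11537.

\end{thebibliography}

\end{document}
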